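\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}_{\omega}}
\newcommand{\cI}{\mathcal{I}_{\omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of scattering below the ground state for a nonlinear Schr\"odinger equation with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori, Ibrahim, Kikuchi and Nawa proved that the focusing energy-critical Schr\"odinger equation with a subcritical perturbation has a ground state, and that the solutions in the potential well below it scatter. We give a short proof of both results. Like theirs, it takes the scattering theorem for the unperturbed equation as known. It needs no perturbation theory, profile decomposition or critical element. These are replaced by weak limits of the given solution and one interaction Morawetz estimate.
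\end{abstract}

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t\psi+\Delta\psi+f(\psi)+|\psi|^{2^*-2}\psi=0
\end{equation}
for $\psi\colon\R^d\times\R\to\mathbb{C}$, $d\ge3$. The exponent $2^*:=\frac{2d}{d-2}$ is energy-critical, and $f=\partial F/\partial\bar z$ is a term of lower order, described in \eqref{F1}--\eqref{F3} below. Dropping $f$ leaves the scale-invariant equation
\begin{equation}\tag{${\rm NLS}_0$}\label{NLS0}
i\partial_t\psi+\Delta\psi+|\psi|^{2^*-2}\psi=0 .
\end{equation}
The Hamiltonians of the two equations are
\[
\cH(u):=\cH_0(u)-\frac12\int F(u),
\qquad
\cH_0(u):=\frac12\|\nabla u\|_{L^2}^2-\frac1{2^*}\|u\|_{L^{2^*}}^{2^*}.
\]
Scattering for \eqref{NLS0} below its stationary solution was proved by Kenig and Merle \cite{KM} for radial data in $d=3,4,5$. For general data it is due to Killip and Visan \cite{KV} for $d\ge5$ and to Dodson \cite{Dodson} for $d=4$ (see Theorem \ref{thm:KV} below).

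Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN} showed that \eqref{NLS} has a ground state for $d\ge4$, and deduced from \cite{KV} that the solutions below it scatter for $d\ge5$. Their deduction follows the scheme of \cite{KM}. It builds a long-time perturbation theory in exotic Strichartz spaces, and linear and nonlinear profile decompositions involving both equations. It then extracts a critical element and excludes it by a rigidity argument. Later work on non-radial solutions with a focusing critical term, such as \cite{Luo}, also proceeds by concentration compactness. Dodson and Murphy \cite{DM} found a way around concentration compactness for an energy-subcritical power. Their method was extended to two subcritical powers in \cite{BDF}, and its radial version was applied to a cubic-quintic equation in \cite{XZ}.

Our aim is to prove the two theorems of \cite{AIKN} by a direct argument which deals with one solution at a time.

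We make three assumptions on the perturbation. Put $2_*:=2+\frac4d$ and $D:=z\partial_z+\bar z\partial_{\bar z}$, so that $D=r\partial_r$ with $r=|z|$.
\begin{align}
\tag{F1}\label{F1}
&\text{$F\in C^2(\mathbb{C},\R)$ depends only on $|z|$, $F(0)=0$, and $f=\partial_{\bar z}F$.}
\\
\tag{F2}\label{F2}
&\text{$(D-2_*)F$ is a nondecreasing function of $|z|$.}
\\
\tag{F3}\label{F3}
&\text{$|\partial_zf|+|\partial_{\bar z}f|\lesssim|z|^{p_1-1}+|z|^{p_2-1}$, where $2_*-1<p_1\le p_2<2^*-1$.}
\end{align}
They follow from the assumptions (A0)--(A6) of \cite{AIKN}. Indeed, \eqref{F1} is (A1), and \eqref{F3} follows from (A0), (A5) and (A6). The conditions (A2)--(A4) say that $F$, $X:=(D-2_*-\ve_0)F$ and $(D-2)X$ are nonnegative for some $\ve_0>0$. Hence $DF\ge0$ and $D(D-2_*)F=(D-2)X+2X+\ve_0DF\ge0$, which is \eqref{F2}.

For $\omega>0$, the action and the virial functional are
\[
\cS(u):=\frac\omega2\|u\|_{L^2}^2+\cH(u),
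\qquad
\cK(u):=\|\nabla u\|_{L^2}^2-\int G(u),
\]
where $G(z):=\frac d4(D-2)F(z)+|z|^{2^*}$. The ground state level is
\begin{equation}\label{eq:m}
m_\omega:=\inf\left\{\cS(u)\mid u\in H^1(\R^d)\setminus\{0\},\ \cK(u)=0\right\}.
\end{equation}

\begin{theorem}\label{thm:GS}
Let $d\ge4$ and $\omega>0$, and let $f\not\equiv0$ satisfy \eqref{F1}--\eqref{F3}. Then the infimum \eqref{eq:m} is attained.
\end{theorem}

\begin{remark}
The condition $f\not\equiv0$ is implicit in \cite{AIKN}. For $f\equiv0$, Lemma \ref{lem:level} and the Sobolev inequality show that there is no minimizer. Under {\rm(A0)--(A6)}, a minimizer is known to be a ground state, as recalled in \cite{AIKN}; we do not use this fact.
\end{remark}

The main theorem concerns the potential well
\[
A_{\omega,+}:=\left\{u\in H^1(\R^d)\mid \cS(u)<m_\omega,\ \cK(u)>0\right\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $\omega>0$, and let $f$ satisfy \eqref{F1}--\eqref{F3}. Then every solution $\psi$ to \eqref{NLS} with $\psi(0)\in A_{\omega,+}$ is global, and there are $\phi_\pm\in H^1(\R^d)$ such that
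\[
\lim_{t\to\pm\infty}\|\psi(t)-e^{it\Delta}\phi_\pm\|_{H^1}=0 .
\]
\end{theorem}

\begin{remark}
{\rm(i)} Apart from textbook tools, the only result we quote is Theorem \ref{thm:KV} on the unperturbed equation. For $d\ge5$ it is the same input as in \cite{AIKN}. Some such input is unavoidable, since the case $f\equiv0$, $\omega\to0$ of Theorem \ref{thm:main} gives that theorem for $H^1$ data.
\\
{\rm(ii)} The rest of the proof is valid for all $d\ge3$. The case $d=3$ of Theorem \ref{thm:KV} is the main result of the recent preprint \cite{SZ}. Granting it, Theorem \ref{thm:main} holds for $d=3$ as well.
\end{remark}

The proof of Theorem \ref{thm:main} runs as follows. Any weak limit of $\psi$ at small scales or at late times is an ancient weak solution with no incoming radiation (Lemma \ref{lem:limit}). If such a limit scatters backward in time, it must be zero. At small scales the limit solves \eqref{NLS0} and scatters, so $\psi$ cannot concentrate and is global. Next, an interaction Morawetz estimate shows that $\|\psi(t)\|_{L^{2^*}}$ is small on arbitrarily long intervals. If this norm grew back after each of them, the limit taken at the times of return would be nonzero. But that limit is small, so it scatters and is zero. Hence the norm eventually stays small, and $\psi$ scatters.

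Several ideas are borrowed. The functional $\cI$ below is taken from \cite{AIKN}, and Section \ref{sec:var} is the Brezis--Nirenberg argument \cite{BN}, as it is there. Reducing asymptotic behaviour to a Liouville theorem for weak limits is a well-known strategy; see for example \cite{MM}. The absence of radiation in limiting solutions appears in \cite{Tao} and in the reduced Duhamel formula of \cite{KV}. To identify a weak solution with a strong one, we start from a time of almost maximal energy. This device is used by Chen, Holmer and Shen \cite{CHS} for the defocusing equation.

The interaction Morawetz functional comes from \cite{CKSTT}, and its use below a ground state from the work of Dodson; see \cite{Dodson,DM,BDF}. We discard its phase part as a square, as in \cite{PV,SZ}. An almost quadratic weight occurs in a one-body Morawetz estimate in \cite{MRR}. To our knowledge, two steps are new: the use of weak limits in place of the perturbation theory, and the weighted inequality of Lemma \ref{lem:weight}. The latter removes the Galilean boosts and the averaging over radii in \cite{DM,BDF}.

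Section \ref{sec:pre} proves the inequality on which all coercivity statements rest. Theorem \ref{thm:GS} is proved in Section \ref{sec:var}. Section \ref{sec:wp} contains the local theory, Section \ref{sec:mor} the Morawetz estimate, and Section \ref{sec:sc} the proof of Theorem \ref{thm:main}.
\\[6pt]
{\bf Notation}.
\begin{enumerate}
\item $\sigma$ is the best constant in $\sigma\|u\|_{L^{2^*}}^2\le\|\nabla u\|_{L^2}^2$. The function $W(x):=\big(\frac{\sqrt{d(d-2)}}{1+|x|^2}\big)^{\frac{d-2}2}$ satisfies $\|\nabla W\|_{L^2}^2=\|W\|_{L^{2^*}}^{2^*}=\sigma^{d/2}$.
\item $\jb{x}:=(1+|x|^2)^{1/2}$. We fix a smooth radial $\chi\colon\R^d\to[0,1]$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. The Fourier multiplier with symbol $\chi(\xi/M)$ is denoted by $P_M$.
\item Implicit constants may depend on $d$, $f$ and $\omega$, and in Sections \ref{sec:mor} and \ref{sec:sc} also on the solution $\psi$.
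\end{enumerate}

\section{Preliminaries}\label{sec:pre}
From now on $d\ge3$, $\omega>0$, and \eqref{F1}--\eqref{F3} hold. Put $N_0(z):=|z|^{2^*-2}z$, $N:=f+N_0$ and $V(z):=C_0(|z|^{p_1-1}+|z|^{2^*-2})$. By \eqref{F3}, we can fix $C_0$ so that
\begin{equation}\label{eq:N}
|N(z)-N(z')|\le\big(V(z)+V(z')\big)|z-z'|,
\qquad
|\nabla N(u)|\le V(u)|\nabla u|,
\end{equation}
and the same holds for $N_0$. We also have $N(0)=0$ and $|G(z)|\lesssim V(z)|z|^2$. Since $2<\frac d2(p_1-1)<2^*$, the H\"older inequality gives $\alpha,\beta>0$ such that
\begin{equation}\label{eq:V}
\|V(u)\|_{L^{d/2}}\lesssim\|u\|_{L^2}^\alpha\|u\|_{L^{2^*}}^\beta+\|u\|_{L^{2^*}}^{2^*-2}.
\end{equation}

We use three standard facts.
\begin{enumerate}
\item[(a)] If $u_n\rightharpoonup u$ in $\dot H^1$, then $E(u_n)=E(u)+E(u_n-u)+o(1)$ for $E(u)=\|\nabla u\|_{L^2}^2$ and for $E(u)=\|u\|_{L^{2^*}}^{2^*}$ (Brezis--Lieb \cite{BL}).
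\item[(b)] If $u_n,u_n'$ are bounded in $H^1$ and $u_n-u_n'\to0$ in $L^q$ for some $q\in[2,2^*]$, then $\int F(u_n)-\int F(u_n')\to0$, and likewise for $DF$. This follows from \eqref{F3} and the H\"older inequality.
\item[(c)] The refined Sobolev inequality (\cite{GMO}; see also \cite[Theorem 1.43]{BCD}):
\[
\|u\|_{L^{2^*}}\lesssim\|\nabla u\|_{L^2}^{1-\frac2d}\Big(\sup_{L>0}L^{-\frac{d-2}2}\|P_Lu\|_{L^\infty}\Big)^{\frac2d}.
\]
\end{enumerate}

By \eqref{F2} we have $(D-2_*)F\ge0$, so $F(z)/|z|^{2_*}$ is nondecreasing in $|z|$. It tends to $0$ at the origin by \eqref{F3}. Hence $F\ge0$ and $G(z)\ge|z|^{2^*}$. The functional
\[
\cI(u):=\cS(u)-\frac12\cK(u)
=\frac\omega2\|u\|_{L^2}^2+\frac d8\int(D-2_*)F(u)+\frac1d\|u\|_{L^{2^*}}^{2^*}
\]
is a sum of nonnegative terms without derivatives, and \eqref{F2} gives
\begin{equation}\label{eq:mono}
\cI(u_1)\le\cI(u_2)\qquad\text{whenever }|u_1|\le|u_2| .
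\end{equation}

\begin{lemma}\label{lem:GN}
We have $m_\omega>0$, and for every $u\in H^1(\R^d)$,
\begin{equation}\label{eq:GN}
\int G(u)\le\Big(\frac{\cI(u)}{m_\omega}\Big)^{\frac2d}\|\nabla u\|_{L^2}^2 .
\end{equation}
In particular, $\cI(u)\le m_\omega$ implies $\cK(u)\ge0$, and hence $\cS(u)\ge\cI(u)\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:GN}]
The H\"older and Sobolev inequalities give $\int G(u)\lesssim\|V(u)\|_{L^{d/2}}\|\nabla u\|_{L^2}^2$. Therefore
\begin{equation}\label{eq:lower}
\|V(u)\|_{L^{d/2}}\gtrsim1\qquad\text{if $u\ne0$ and $\cK(u)=0$}.
\end{equation}
By \eqref{eq:V}, such $u$ satisfy $\cS(u)=\cI(u)\gtrsim1$. Thus $m_\omega>0$.

For any $u\ne0$ we have $\cK(u(\cdot/\lambda))=\lambda^{d-2}\|\nabla u\|_{L^2}^2-\lambda^d\int G(u)$, which vanishes for $\lambda^2=\|\nabla u\|_{L^2}^2/\int G(u)$. For this $\lambda$ we get $m_\omega\le\cI(u(\cdot/\lambda))=\lambda^d\cI(u)$, which is \eqref{eq:GN}.
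\end{proof}

\section{Variational problems}\label{sec:var}
We first compare $m_\omega$ with $\cH_0(W)=\frac1d\sigma^{d/2}$. From this section, the proof of Theorem \ref{thm:main} uses only the non-strict inequality below.

\begin{lemma}\label{lem:level}
We have $m_\omega\le\frac1d\sigma^{d/2}$. The inequality is strict if $d\ge4$ and $f\not\equiv0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Put $\kappa:=\sigma^{d/2}$ and $u_\lambda(x):=\chi(x)\lambda^{\frac{d-2}2}W(\lambda x)$, and let $\lambda\to\infty$. Let $e_\lambda:=\lambda^{-1}$ if $d=3$ and $e_\lambda:=\lambda^{-2}\log\lambda$ if $d\ge4$. Direct integration, as in \cite{BN}, gives
\[
\|\nabla u_\lambda\|_{L^2}^2=\kappa+O(e_\lambda),\qquad
\|u_\lambda\|_{L^{2^*}}^{2^*}=\kappa+O(e_\lambda),\qquad
\|u_\lambda\|_{L^2}^2=O(e_\lambda).
\]
The numbers $b_\lambda:=\frac d4\int(D-2)F(u_\lambda)$ are nonnegative and bounded. By the definition of $\cI$ and Bernoulli's inequality,
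\begin{align*}
\cI(u_\lambda)&=\frac\kappa d\Big(1+\frac{d\,b_\lambda}{2\kappa}\Big)-\frac12\int F(u_\lambda)+O(e_\lambda),
\\
\Big(\frac{\int G(u_\lambda)}{\|\nabla u_\lambda\|_{L^2}^2}\Big)^{\frac d2}&\ge1+\frac{d\,b_\lambda}{2\kappa}+O(e_\lambda).
\end{align*}
Hence \eqref{eq:GN} yields
\[
\Big(m_\omega-\frac\kappa d\Big)\Big(1+\frac{d\,b_\lambda}{2\kappa}\Big)\le-\frac12\int F(u_\lambda)+O(e_\lambda).
\]
Since $F\ge0$, the first claim follows. If $f\not\equiv0$, then $F(z)\gtrsim|z|^{2_*}$ for large $|z|$. Integrating over $|x|\le1/\lambda$ gives $\int F(u_\lambda)\gtrsim\lambda^{-4/d}$. For $d\ge4$ this dominates $e_\lambda$, so the right-hand side is eventually negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
Let $\{u_n\}$ be a minimizing sequence for \eqref{eq:m}. Schwarz symmetrization preserves $\cI$ and does not increase $\cK$. A dilation with $\lambda\le1$, as in the proof of Lemma \ref{lem:GN}, then restores $\cK=0$ without increasing $\cI$. So we may assume that $u_n$ is radial. The sequence is bounded in $L^2\cap L^{2^*}$, and hence in $H^1$ because $\cK(u_n)=0$. Along a subsequence, $u_n\to Q$ weakly in $H^1$, and strongly in $L^q$ for $2<q<2^*$ by radial compactness \cite{Strauss}. By (a) and (b), $r_n:=u_n-Q$ satisfies
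\[
\cI(Q)+\cI(r_n)\to m_\omega,\qquad \cK(Q)+\cK(r_n)\to0 .
\]

Suppose that $Q=0$. Then $\sigma\|u_n\|_{L^{2^*}}^2\le\|\nabla u_n\|_{L^2}^2=\|u_n\|_{L^{2^*}}^{2^*}+o(1)$, while $\|u_n\|_{L^{2^*}}\gtrsim1$ by \eqref{eq:lower} and \eqref{eq:V}. It follows that $m_\omega\ge\frac1d\liminf\|u_n\|_{L^{2^*}}^{2^*}\ge\frac1d\sigma^{d/2}$, contrary to Lemma \ref{lem:level}.

Thus $0<\cI(Q)\le m_\omega$. For large $n$ we get $\cI(r_n)<m_\omega$, so $\cK(r_n)\ge0$ by Lemma \ref{lem:GN}. Hence $\cK(Q)\le0$, and
\[
\|\nabla Q\|_{L^2}^2\le\int G(Q)\le\Big(\frac{\cI(Q)}{m_\omega}\Big)^{\frac2d}\|\nabla Q\|_{L^2}^2\le\|\nabla Q\|_{L^2}^2 .
\]
Equality holds throughout. Therefore $\cK(Q)=0$ and $\cS(Q)=\cI(Q)=m_\omega$.
\end{proof}

\section{Well-posedness}\label{sec:wp}
The results of this section are classical (see \cite{CW,Caz}). We derive them from one linear estimate, which is also used in Section \ref{sec:sc}. For an interval $I$, put
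\[
S(I):=L^\infty(I,L^2)\cap L^2(I,L^{2^*}),\qquad
S'(I):=L^1(I,L^2)+L^2(I,L^{\frac{2d}{d+2}}).
\]
The Strichartz estimate \cite{KT} states that for $t_0\in I$, $u_0\in L^2$ and $g\in S'(I)$, the function
\begin{equation}\label{eq:Duh}
u(t)=e^{i(t-t_0)\Delta}u_0+i\int_{t_0}^te^{i(t-s)\Delta}g(s)\,ds
\end{equation}
belongs to $C(I,L^2)$ and satisfies $\|u\|_{S(I)}\lesssim\|u_0\|_{L^2}+\|g\|_{S'(I)}$. Here $u$ and $g$ may be vector-valued. If $|g|\le(A+b)|u|$ with a constant $A\ge0$ and a function $b\ge0$, then the H\"older inequality gives
\begin{equation}\label{eq:Hol}
\|g\|_{S'(I)}\le A|I|\,\|u\|_{L^\infty(I,L^2)}+\|b\|_{L^\infty(I,L^{d/2})}\|u\|_{L^2(I,L^{2^*})},
\end{equation}
where $A|I|:=0$ if $A=0$.

\begin{lemma}\label{lem:lin}
There is $c_0>0$ for which the following holds. Let $u$ satisfy \eqref{eq:Duh} with $u_0\in L^2$ and $g\in L^2_{\rm loc}(I,L^{\frac{2d}{d+2}})$. Assume that
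\[
|g|\le(A+b)|u|,\qquad A|I|+\|b\|_{L^\infty(I,L^{d/2})}\le c_0 .
\]
Then $\|u\|_{S(I)}\lesssim\inf_{t\in I}\|u(t)\|_{L^2}$, and $e^{-it\Delta}u(t)$ converges in $L^2$ at both ends of $I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
For a compact interval $J\subset I$ and $t\in J$, the norm $\|u\|_{S(J)}$ is finite and at most $C\|u(t)\|_{L^2}+Cc_0\|u\|_{S(J)}$. This gives the first claim if $Cc_0\le\frac12$. Then $g\in S'(I)$ by \eqref{eq:Hol}. The second claim follows from $\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{L^2}\lesssim\|g\|_{S'([s,t])}$.
\end{proof}

To apply this lemma, note that $V(u)\lesssim1+|\phi|^{2^*-2}+|u-\phi|^{2^*-2}$ for any $\phi$. Hence, if $u(t)$ stays within $L^{2^*}$-distance $O(\eta)$ of a bounded subset of $L^\infty$ for $t\in I$, then
\begin{equation}\label{eq:split}
V(u)\le A+b,\qquad\|b\|_{L^\infty(I,L^{d/2})}\lesssim\eta^{2^*-2},
\end{equation}
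where $A$ depends only on that subset. By density, this applies in particular when $u(t)$ stays within distance $O(\eta)$ of one fixed element of $L^{2^*}$.

A \emph{weak solution} to \eqref{NLS} is a weakly continuous map $v\colon I\to H^1$ which satisfies \eqref{eq:Duh} in the sense of tempered distributions, with $u_0=v(t_0)$ and $g=N(v)$. For \eqref{NLS0}, we replace $H^1$ and $N$ by $\dot H^1$ and $N_0$. In both cases $g\in L^\infty_{\rm loc}(I,L^{\frac{2d}{d+2}})$. A \emph{solution} is a weak solution which is strongly continuous.

\begin{lemma}\label{lem:uniq}
There is $\eta_0>0$ for which the following holds. Let $v_1,v_2$ be weak solutions to the same equation, \eqref{NLS} or \eqref{NLS0}, with $v_1(s)=v_2(s)$. If $\limsup_{t\to s}\|v_k(t)-v_k(s)\|_{L^{2^*}}<\eta_0$ for $k=1,2$, then $v_1=v_2$ near $s$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
The difference $u=v_1-v_2$ satisfies \eqref{eq:Duh} with $t_0=s$, $u_0=0$ and $|g|\le(V(v_1)+V(v_2))|u|$. If $\eta_0$ is small, \eqref{eq:split} shows that Lemma \ref{lem:lin} applies on a short interval around $s$.
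\end{proof}

\begin{proposition}\label{prop:lwp}
For $\psi_0\in H^1(\R^d)$, there is a unique maximal solution $\psi$ to \eqref{NLS} with $\psi(0)=\psi_0$. Its interval of existence $I_{\max}$ is open, $\psi\in L^2_{\rm loc}(I_{\max},W^{1,2^*})$, and $N(\psi)\in L^2_{\rm loc}(I_{\max},W^{1,\frac{2d}{d+2}})$. The quantities $\|\psi(t)\|_{L^2}$ and $\cH(\psi(t))$ are constant.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
Uniqueness follows from Lemma \ref{lem:uniq}. Let $\eta>0$ and $\ell(t):=e^{it\Delta}\psi_0$. On a short interval $I$ around $0$,
\[
\|\ell\|_{L^2(I,W^{1,2^*})}+\|\ell-\psi_0\|_{L^\infty(I,L^{2^*})}\le\eta .
\]
The set of $u$ with $\|(u-\ell,\nabla u-\nabla\ell)\|_{S(I)}\le\eta$ is complete in the metric of $S(I)$, and \eqref{eq:split} holds on it with $A=A(\psi_0,\eta)$. By \eqref{eq:N} and \eqref{eq:Hol}, for $u,u'$ in this set,
\begin{align*}
\|(N(u),\nabla N(u))\|_{S'(I)}&\lesssim A|I|\big(\|\psi_0\|_{H^1}+\eta\big)+\eta^{2^*-1},\\
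\|N(u)-N(u')\|_{S'(I)}&\lesssim\big(A|I|+\eta^{2^*-2}\big)\|u-u'\|_{S(I)} .
\end{align*}
So the Duhamel map is a contraction of this set if first $\eta$ and then $|I|$ is small. This gives a local solution, with the stated regularity by \eqref{eq:N} and \eqref{eq:V}.

The function $P_M\psi$ solves \eqref{NLS} up to the error $P_MN(\psi)-N(P_M\psi)$. As $M\to\infty$, this error tends to $0$ in $L^2(I,W^{1,\frac{2d}{d+2}})$, while $P_M\psi$ and $\partial_tP_M\psi$ stay bounded in the dual space. The conservation laws follow by differentiating $\|P_M\psi\|_{L^2}^2$ and $\cH(P_M\psi)$ in time and letting $M\to\infty$.
\end{proof}

\section{Interaction Morawetz estimate}\label{sec:mor}
In this section we fix $0<m<m_\omega$ and put
\[
\theta:=\Big(\frac m{m_\omega}\Big)^{\frac2d}<1,\qquad\ve:=\frac{1-\theta}{33}.
\]
By \eqref{eq:mono}, the inequality \eqref{eq:GN} survives multiplication by cut-off functions. Superposing cut-offs gives a weighted version.

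\begin{lemma}\label{lem:weight}
Let $y\in\R^d$ and $w(x):=\jb{x-y}^{-\ve}$. If $u\in H^1(\R^d)$ and $\cI(u)\le m$, then
\[
\int wG(u)\,dx\le(1-\ve)\int w|\nabla u|^2\,dx+\frac\ve8\int\frac{|u|^2}{\jb{x-y}^{2+\ve}}\,dx .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $\gamma:=\frac1{16\ve}\ge1$, and put $\zeta_s:=\min\{1,(w/s)^\gamma\}$ for $s>0$. Then $\cI(\zeta_su)\le m$ by \eqref{eq:mono}. Since $G\ge0$, \eqref{eq:GN} gives
\[
\int_{w>s}G(u)\le\int G(\zeta_su)
\le\theta\int_{w>s}|\nabla u|^2+\int_{w\le s}\Big(\frac ws\Big)^{2\gamma}\Big|\nabla u+\gamma u\frac{\nabla w}w\Big|^2 .
\]
We integrate over $s\in(0,\infty)$, and use $\int_w^\infty(w/s)^{2\gamma}ds=\frac w{2\gamma-1}\le\frac w\gamma$ and $|\nabla w|\le\ve w\jb{x-y}^{-1}$. The result is
\[
\int wG(u)\le\Big(\theta+\frac2\gamma\Big)\int w|\nabla u|^2+2\gamma\ve^2\int\frac{w|u|^2}{\jb{x-y}^2}.
\]
Finally, $\theta+\frac2\gamma=1-\ve$ and $2\gamma\ve^2=\frac\ve8$.
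\end{proof}

\begin{proposition}\label{prop:mor}
Let $\psi$ be a solution to \eqref{NLS} on $[0,\infty)$ which is bounded in $H^1$ and satisfies $\cI(\psi(t))\le m$ for all $t\ge0$. Then, for $T\ge1$,
\[
\int_0^TZ(t)\,dt\lesssim T^{1-\ve},
\qquad\text{where}\quad
Z(t):=\iint\frac{|\psi(x,t)|^2|\psi(y,t)|^2}{\jb{x-y}^{2+\ve}}\,dx\,dy .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:mor}]
Put $\rho:=|\psi|^2$ and $j:=\Im(\bar\psi\nabla\psi)$, and sum over repeated indices. By \eqref{F1}, $\bar\psi N(\psi)$ is real and $\Re\big(\bar\psi\nabla N(\psi)-\overline{N(\psi)}\nabla\psi\big)=\frac2d\nabla G(\psi)$. Hence
\[
\partial_t\rho=-2\partial_kj_k,\qquad
\partial_tj_k=-2\partial_l\Re(\overline{\partial_k\psi}\,\partial_l\psi)+\frac12\partial_k\Delta\rho+\frac2d\partial_kG(\psi)
\]
in the sense of distributions. (Compute with $P_M\psi$ and let $M\to\infty$, using the regularity in Proposition \ref{prop:lwp}.) For real $a\in C_c^\infty(\R^d)$, it follows that
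\begin{equation}\label{eq:ident}
\frac d{dt}\iint\rho(y)\,\nabla a(x-y)\cdot j(x)\,dx\,dy=\Phi_a(t),
\end{equation}
where
\begin{align*}
\Phi_a:={}&2\iint\partial_k\partial_la(x-y)\Big\{\rho(y)\Re(\overline{\partial_k\psi}\,\partial_l\psi)(x)-j_k(x)j_l(y)\Big\}\,dx\,dy
\\
&-\iint\rho(y)\Big\{\frac2d\Delta a(x-y)\,G(\psi(x))+\frac12\Delta^2a(x-y)\,\rho(x)\Big\}\,dx\,dy .
\end{align*}
The expression $\Phi_a$ is linear in $a$. It makes sense whenever the second and fourth derivatives of $a$ are bounded, and
\begin{equation}\label{eq:Phi}
|\Phi_a(t)|\lesssim\|\nabla^2a\|_{L^\infty}+\|\nabla^4a\|_{L^\infty}.
\end{equation}

Now take $a(x):=\jb{x}^{2-\ve}/(2-\ve)$. Its Hessian is $\jb{x}^{-\ve}\big({\rm Id}-\ve\jb{x}^{-2}x\otimes x\big)$, and
\[
-\Delta^2a=\frac{\ve(d-\ve)(d-2-\ve)}{\jb{x}^{2+\ve}}+\frac{2\ve(2+\ve)(d-2-\ve)}{\jb{x}^{4+\ve}}+\frac{\ve(2+\ve)(4+\ve)}{\jb{x}^{6+\ve}} .
\]
Since $d\ge3$, we obtain
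\begin{equation}\label{eq:a}
\nabla^2a\ge(1-\ve)\jb{x}^{-\ve}\,{\rm Id},\qquad
\Delta a\le d\jb{x}^{-\ve},\qquad
-\Delta^2a\ge\ve\jb{x}^{-2-\ve}.
\end{equation}
Write $u:=|\psi|$ and $q:=j/u$, with $q:=0$ where $u=0$. Then $\Re(\overline{\partial_k\psi}\,\partial_l\psi)=\partial_ku\,\partial_lu+q_kq_l$ almost everywhere. After symmetrization in $x$ and $y$, the terms of $\Phi_a$ containing $q$ add up to
\[
\iint\partial_k\partial_la(x-y)\,\xi_k\xi_l\,dx\,dy\ge0,\qquad\xi:=u(y)q(x)-u(x)q(y).
\]
We discard them. Then \eqref{eq:a} and Lemma \ref{lem:weight} give
\begin{equation}\label{eq:coer}
\Phi_a\ge2\iint\rho(y)\bigg\{\frac{(1-\ve)|\nabla u(x)|^2-G(u(x))}{\jb{x-y}^{\ve}}+\frac\ve4\frac{u(x)^2}{\jb{x-y}^{2+\ve}}\bigg\}\,dx\,dy\ge\frac\ve4Z .
\end{equation}

Finally, let $a_T:=\chi(\cdot/T)a$. Since $|\nabla a_T|\lesssim T^{1-\ve}$, \eqref{eq:ident} gives $\int_0^T\Phi_{a_T}\,dt\lesssim T^{1-\ve}$. The second and fourth derivatives of $a-a_T$ are $O(T^{-\ve})$, so $\Phi_a=\Phi_{a_T}+O(T^{-\ve})$ by \eqref{eq:Phi}. Integrating \eqref{eq:coer} over $[0,T]$ completes the proof.
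\end{proof}

\section{Scattering result}\label{sec:sc}
Let $\psi$ be a maximal solution with $\psi(0)\in A_{\omega,+}$. Put $m:=\cS(\psi(0))$ and $T_{\max}:=\sup I_{\max}$. Since $\overline{\psi(-t)}$ is a solution of the same kind, it is enough to consider positive times.

\subsection{Analysis on $A_{\omega,+}$}

\begin{lemma}\label{lem:trap}
We have $0<m<m_\omega\le\frac1d\sigma^{d/2}$. Moreover, $\cI(\psi(t))\le m$ and $\|\psi(t)\|_{H^1}\lesssim1$ for all $t\in I_{\max}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trap}]
Since $\cK(\psi(0))>0$, we have $0<\cI(\psi(0))<m$. With Lemma \ref{lem:level}, this gives the first claim. By Lemma \ref{lem:GN} and the conservation of $\cS$, the continuous function $\cI(\psi(t))$ takes no value in $(m,m_\omega]$. Hence it is at most $m$. Then \eqref{eq:GN} gives $(1-\theta)\|\nabla\psi(t)\|_{L^2}^2\le\cK(\psi(t))\le2m$, where $\theta=(m/m_\omega)^{2/d}$. The $L^2$ norm is conserved.
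\end{proof}

\subsection{Extraction of ancient solutions}

\begin{lemma}\label{lem:limit}
Let $t_n\in[0,T_{\max})$, $x_n\in\R^d$ and $\lambda_n>0$. Assume that $\tau_n:=t_n/\lambda_n^2\to\infty$, and that either $\lambda_n\equiv1$ or $\lambda_n\to0$. Put
\[
\psi_n(x,t):=\lambda_n^{\frac{d-2}2}\psi(x_n+\lambda_nx,\,t_n+\lambda_n^2t),\qquad-\tau_n\le t\le0 .
\]
Then, along a subsequence, $\psi_n(t)\rightharpoonup v(t)$ in $\dot H^1$ for every $t\le0$, and the limit has the following properties.
\begin{enumerate}
\item[{\rm(i)}] It is a weak solution to \eqref{NLS} if $\lambda_n\equiv1$, and to \eqref{NLS0} if $\lambda_n\to0$.
\item[{\rm(ii)}] $e^{-it\Delta}v(t)\rightharpoonup0$ in $\dot H^1$ as $t\to-\infty$.
\item[{\rm(iii)}] If $\lambda_n\to0$, then $\cH_0(v(t))\le m$ and $\|v(t)\|_{L^{2^*}}^{2^*}\le dm$ for all $t\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
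(i) Put $N_n(z):=\lambda_n^{\frac{d+2}2}N(\lambda_n^{-\frac{d-2}2}z)$ and $g_n:=N_n(\psi_n)$. Then
\begin{equation}\label{eq:psin}
e^{-it\Delta}\psi_n(t)=e^{-is\Delta}\psi_n(s)+i\int_s^te^{-it'\Delta}g_n(t')\,dt' .
\end{equation}
By Lemma \ref{lem:trap}, \eqref{eq:V} and scaling, $\psi_n(t)$ is bounded in $\dot H^1$ and $g_n(t)$ is bounded in $L^{\frac{2d}{d+2}}\subset\dot H^{-1}$, uniformly in $n$ and $t$. So the pairings of $e^{-it\Delta}\psi_n(t)$ with a Schwartz function are uniformly Lipschitz in $t$. The Arzel\`a--Ascoli theorem and a diagonal argument give the subsequence and a bounded, weakly continuous limit $v\colon(-\infty,0]\to\dot H^1$. If $\lambda_n\equiv1$, the same is true in $H^1$.

For each $t$, the Rellich theorem gives $\psi_n(t)\to v(t)$ locally in measure. If $\lambda_n\to0$, then $N_n\to N_0$ locally uniformly on $\mathbb{C}$, because $p_2<2^*-1$. Thus $g_n(t)$ converges to $N(v(t))$ or to $N_0(v(t))$, respectively, locally in measure and hence weakly in $L^{\frac{2d}{d+2}}$. We pair \eqref{eq:psin} with a Schwartz function and pass to the limit by dominated convergence.

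(ii) Write $\delta_hu:=u(\cdot+h)-u$ for $h\in\R^d$. By \eqref{eq:N} and the H\"older inequality,
\[
\|\delta_hN(\psi(t))\|_{L^{\frac{2d}{d+3}}}
\le2\|V(\psi(t))\|_{L^{d/2}}\|\delta_h\psi(t)\|_{L^2}^{\frac12}\|\delta_h\psi(t)\|_{L^{2^*}}^{\frac12}\lesssim|h|^{\frac12}.
\]
This bound is scale-invariant, so it also holds for $\delta_hg_n(t)$. The dispersive estimate from $L^{\frac{2d}{d+3}}$ to its dual has the rate $|t|^{-3/2}$. Hence, for a Schwartz function $\varphi$ and $-\tau_n\le t<0$,
\[
\Big|\int_{-\tau_n}^t\big(\delta_he^{-it'\Delta}g_n(t'),\varphi\big)_{L^2}\,dt'\Big|\le C_\varphi|h|^{\frac12}|t|^{-\frac12}.
\]
Next, $e^{i\tau_n\Delta}\psi_n(-\tau_n)$ tends to $0$ as a tempered distribution. Indeed, if $\lambda_n\to0$, its $L^2$ norm is $\lambda_n\|\psi(0)\|_{L^2}\to0$. If $\lambda_n\equiv1$, its $L^{2^*}$ norm is $\|e^{it_n\Delta}\psi(0)\|_{L^{2^*}}$, which tends to $0$ by the dispersive estimate and density. Taking $s=-\tau_n$ in \eqref{eq:psin} and letting $n\to\infty$, we obtain
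\[
\big|\big(\delta_he^{-it\Delta}v(t),\varphi\big)_{L^2}\big|\le C_\varphi|h|^{\frac12}|t|^{-\frac12}.
\]
So every weak limit point of the bounded family $e^{-it\Delta}v(t)$, as $t\to-\infty$, is translation-invariant. It lies in $\dot H^1\subset L^{2^*}$, and is therefore zero.

(iii) Fix $t\le0$ and put $u_n:=\psi(t_n+\lambda_n^2t)$. Choose $\phi_n\in H^1$ converging to $v(t)$ in $\dot H^1$ so slowly that $\lambda_n\|\phi_n\|_{L^2}\to0$, and put
\[
r_n:=u_n-\lambda_n^{-\frac{d-2}2}\phi_n\Big(\frac{\cdot-x_n}{\lambda_n}\Big).
\]
Then $r_n$ is bounded in $H^1$ and $\|r_n-u_n\|_{L^2}\to0$. We apply (b) to the subcritical terms of $\cI$ and $\cS$, and (a), after rescaling, to the critical ones. This gives
\[
\cI(u_n)=\cI(r_n)+\frac1d\|v(t)\|_{L^{2^*}}^{2^*}+o(1),\qquad
m=\cS(r_n)+\cH_0(v(t))+o(1).
\]
Since $\cI(u_n)\le m$, the first identity shows that $\|v(t)\|_{L^{2^*}}^{2^*}\le dm$, and that $\cI(r_n)\le m_\omega$ for large $n$. Then $\cS(r_n)\ge0$ by Lemma \ref{lem:GN}, and the second identity gives $\cH_0(v(t))\le m$.
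\end{proof}

We now quote the result on the unperturbed equation. For $d\ge5$ it is Corollary 1.9 together with Theorem 1.3 of \cite{KV}, and for $d=4$ it is the main theorem of \cite{Dodson}.

\begin{theorem}[Killip--Visan, Dodson]\label{thm:KV}
Let $d\ge4$, and let $u_0\in\dot H^1(\R^d)$ satisfy $\cH_0(u_0)<\frac1d\sigma^{d/2}$ and $\|\nabla u_0\|_{L^2}^2<\sigma^{d/2}$. Then \eqref{NLS0} has a solution $U\in C(\R,\dot H^1)$ with $U(0)=u_0$, such that $\cH_0(U(t))$ is constant and $e^{-it\Delta}U(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
\end{theorem}

From here on we assume $d\ge4$. This is needed only to apply Theorem \ref{thm:KV} in the next proof.

\begin{lemma}\label{lem:Liou}
If $\lambda_n\to0$ in Lemma \ref{lem:limit}, then $v\equiv0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Liou}]
The Sobolev inequality shows that
\begin{equation}\label{eq:H0}
\|u\|_{L^{2^*}}^{2^*}\le d\,\cH_0(u)\qquad\text{whenever }\|u\|_{L^{2^*}}^{2^*}\le\sigma^{d/2}.
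\end{equation}
Let $H:=\sup_{t\le0}\cH_0(v(t))\le m$. Fix $s\le0$ and let $t\to s$. By weak continuity and (a), the difference $r:=v(t)-v(s)$ satisfies
\[
\|r\|_{L^{2^*}}^{2^*}\le dm+o(1),\qquad \cH_0(r)=\cH_0(v(t))-\cH_0(v(s))+o(1).
\]
Since $dm<\sigma^{d/2}$, \eqref{eq:H0} applies to $r$ and gives
\begin{equation}\label{eq:defect}
\limsup_{t\to s}\|v(t)-v(s)\|_{L^{2^*}}^{2^*}\le d\big(H-\cH_0(v(s))\big).
\end{equation}

Choose $t_0\le0$ with $d\big(H-\cH_0(v(t_0))\big)<\eta_0^{2^*}$, where $\eta_0$ is the constant in Lemma \ref{lem:uniq}. By Lemma \ref{lem:limit} (iii), we have $\cH_0(v(t_0))\le m<\frac1d\sigma^{d/2}$ and
\[
\|\nabla v(t_0)\|_{L^2}^2=2\cH_0(v(t_0))+\frac{d-2}d\|v(t_0)\|_{L^{2^*}}^{2^*}\le dm<\sigma^{d/2}.
\]
Let $U$ be the solution with $U(t_0)=v(t_0)$ given by Theorem \ref{thm:KV}. The set $\{s\le0\mid v(s)=U(s)\}$ contains $t_0$, and is closed by weak continuity. At each of its points $s$ we have $\cH_0(v(s))=\cH_0(v(t_0))$, because $U$ conserves $\cH_0$. So \eqref{eq:defect} and Lemma \ref{lem:uniq} show that the set is also open in $(-\infty,0]$. Hence $v=U$ on $(-\infty,0]$.

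In particular, $e^{-it\Delta}v(t)$ converges strongly in $\dot H^1$ as $t\to-\infty$. The limit is $0$ by Lemma \ref{lem:limit} (ii). Thus the constant $\cH_0(v(t))$ is $0$, and $v\equiv0$ by \eqref{eq:H0}.
\end{proof}

\begin{proposition}\label{prop:noconc}
We have
\begin{equation}\label{eq:noconc}
\lim_{M\to\infty}\ \sup_{0\le t<T_{\max}}\|\psi(t)-P_M\psi(t)\|_{L^{2^*}}=0,
\end{equation}
and $T_{\max}=\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:noconc}]
If \eqref{eq:noconc} fails, there are $M_n\to\infty$ and $t_n$ with $\|(1-P_{M_n})\psi(t_n)\|_{L^{2^*}}\gtrsim1$. Since $\psi([0,T])$ is compact in $H^1$ for $T<T_{\max}$, we have $t_n\to T_{\max}$. We apply (c) to $(1-P_{M_n})\psi(t_n)$. Note that $P_L(1-P_M)=0$ for $L\le M/2$, and that $1-P_M$ is bounded on $L^\infty$ uniformly in $M$. So there are $L_n\ge M_n/2$ and $x_n\in\R^d$ with
\[
L_n^{-\frac{d-2}2}|P_{L_n}\psi(x_n,t_n)|\gtrsim1 .
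\]
Take $\lambda_n:=1/L_n\to0$ in Lemma \ref{lem:limit}. The last inequality reads $|P_1\psi_n(0,0)|\gtrsim1$, so $v(0)\ne0$. This contradicts Lemma \ref{lem:Liou} and proves \eqref{eq:noconc}.

Suppose that $T_{\max}<\infty$. For fixed $M$, the functions $P_M\psi(t)$ form a bounded subset of $L^\infty$. By \eqref{eq:noconc}, the splitting \eqref{eq:split} therefore holds for $\psi$ with $\eta$ as small as we like. In view of \eqref{eq:N}, Lemma \ref{lem:lin} applies to $(\psi,\nabla\psi)$ on a short interval $[T,T_{\max})$. So $\psi(t)$ converges in $H^1$ as $t\to T_{\max}$, and Proposition \ref{prop:lwp} extends $\psi$ beyond $T_{\max}$. This is a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
By \eqref{eq:V}, we can fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
\|V(u)\|_{L^{d/2}}\le c_0\qquad\text{whenever $\|u\|_{L^2}\le\|\psi(0)\|_{L^2}$ and $\|u\|_{L^{2^*}}\le\eta$}.
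\end{equation}
Consider the closed set $B:=\{t\ge0\mid\|\psi(t)\|_{L^{2^*}}\ge\eta\}$. If $B$ is bounded, Lemma \ref{lem:lin} applies to $(\psi,\nabla\psi)$ on some interval $[T,\infty)$, with $A=0$ and $b=V(\psi)$. Then $e^{-it\Delta}\psi(t)$ converges in $H^1$ as $t\to\infty$, which is the assertion of the theorem. We suppose that $B$ is unbounded and derive a contradiction.

First we show that $B$ has arbitrarily long gaps. By \eqref{eq:noconc}, we can fix $M$ with $\|\psi(t)-P_M\psi(t)\|_{L^{2^*}}\le\eta/2$ for all $t\ge0$. Put $\mu(t):=\|P_M\psi(t)\|_{L^\infty}$. For $t\in B$,
\[
\frac\eta2\le\|P_M\psi(t)\|_{L^{2^*}}\le\|\psi(0)\|_{L^2}^{1-\frac2d}\mu(t)^{\frac2d},
\]
so $\mu\ge c$ on $B$ for some $c>0$. The function $\mu$ is Lipschitz, because $\partial_t\psi$ is bounded in $H^{-1}$. Since $P_M$ has a Schwartz kernel, the Cauchy--Schwarz inequality gives
\[
|P_M\psi(x_0,t)|^2\lesssim\int\frac{|\psi(x,t)|^2}{\jb{x-x_0}^{2+\ve}}\,dx\qquad\text{for all }x_0\in\R^d .
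\]
Squaring this and using $\jb{x-y}\le2\jb{x-x_0}\jb{y-x_0}$, we find that $\mu(t)^4\lesssim Z(t)$. Hence Proposition \ref{prop:mor} gives $\int_0^T\mu^4\,dt=o(T)$. If, for some $n\ge1$, every interval of length $n$ in $[0,\infty)$ met $B$, this integral would grow linearly in $T$. So for every $n$ there is such an interval which misses $B$.

Let $t_n$ be the first point of $B$ to the right of this interval. Then
\[
t_n\ge n,\qquad\mu(t_n)\ge c,\qquad\|\psi(t)\|_{L^{2^*}}\le\eta\quad\text{for }t_n-n\le t\le t_n .
\]
Choose $x_n$ with $|P_M\psi(x_n,t_n)|\ge c/2$, and apply Lemma \ref{lem:limit} with $\lambda_n\equiv1$. The limit $v$ is a weak solution to \eqref{NLS} with $v(0)\ne0$. It satisfies $\|v(t)\|_{L^2}\le\|\psi(0)\|_{L^2}$ and $\|v(t)\|_{L^{2^*}}\le\eta$ for all $t\le0$. By \eqref{eq:eta}, Lemma \ref{lem:lin} applies to $v$ on $(-\infty,0]$, with $A=0$ and $b=V(v)$. Thus $e^{-it\Delta}v(t)$ converges in $L^2$ as $t\to-\infty$, and the limit is $0$ by Lemma \ref{lem:limit} (ii). The estimate in Lemma \ref{lem:lin} now gives
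\[
\|v(0)\|_{L^2}\lesssim\inf_{t\le0}\|v(t)\|_{L^2}=0 .
\]
This contradicts $v(0)\ne0$. Hence $B$ is bounded, and Theorem \ref{thm:main} is proved. \qed

\end{document}
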